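\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Flag-transitive $2$-$(k^{2},k,\lambda)$ designs]{A short proof of the reduction theorem for flag-transitive $2$-$(k^{2},k,\lambda)$ designs with $\lambda\mid k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}

\begin{abstract}
Montinaro and Francot proved that a flag-transitive automorphism group of a $2$-$(k^{2},k,\lambda)$ design with $\lambda\mid k$ is affine or almost simple classical, and that the smallest Ree group gives exactly four such designs. A short, computer-free proof of their theorem is given. Since the number of points is a square, every prime dividing the order of the group to an odd power divides the order of a point stabilizer, and this leaves very few stabilizers to consider. The four designs are obtained from pairs of triangles, hexagons and pairs of claws on the projective line of order $8$.
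\end{abstract}

\maketitle

\section{Introduction and Main Result}

A $2$-$(v,k,\lambda)$ \emph{design} $\D=(\mathcal{P},\mathcal{B})$ consists of a set $\mathcal{P}$ of $v$ points and a set $\mathcal{B}$ of $k$-subsets of $\mathcal{P}$, called blocks, such that any two points lie in exactly $\lambda$ blocks. Throughout, $2<k<v$. A \emph{flag} is an incident point-block pair. A group $G\leq\Aut(\D)$ is \emph{flag-transitive} if it has a single orbit on flags, and \emph{point-primitive} if it is primitive on $\mathcal{P}$.

The $2$-$(k^{2},k,1)$ designs are the affine planes, and the flag-transitive ones are translation planes by Wagner \cite{Wa}. The wider class with $\lambda\mid k$ was first studied by Montinaro and Francot \cite{MF}, who reduced the problem to affine and classical groups. Montinaro then treated these two families in \cite{Mo1} and \cite{Mo2}. Block-transitive analogues have since been considered by Guan and Zhou \cite{GZ} and by Chen and Guan \cite{CG}. The four designs found in \cite{MF} reappear in the computer-assisted study \cite{LGL} of flag-transitive groups with socle $PSL_{2}(q)$.

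The purpose of this paper is to give a simpler proof of the main theorem of \cite{MF}. The statement below also records, in (2), the exclusions that are obtained in the course of the original proof.

\begin{theorem}[Montinaro--Francot]\label{main}
Let $G$ be a flag-transitive automorphism group of a $2$-$(k^{2},k,\lambda)$ design $\D$, where $\lambda\mid k$. Then $G$ is point-primitive, and one of the following occurs:
\begin{enumerate}
\item $G$ is affine.
\item $G$ is almost simple with classical socle, and this socle is not isomorphic to an alternating group, to $G_{2}(2)'$ or to ${}^{2}G_{2}(3)'$.
\item ${}^{2}G_{2}(3)'\trianglelefteq G\leq{}^{2}G_{2}(3)$, and $\D$ is isomorphic to the $2$-$(36,6,2)$ design $\D_{1}$ of Example \ref{Ex}.
\item $G\cong{}^{2}G_{2}(3)$, and $\D$ is isomorphic to exactly one of the $2$-$(36,6,6)$ designs $\D_{2}$, $\D_{3}$, $\D_{4}$ of Example \ref{Ex}.
\end{enumerate}
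\end{theorem}

For the infinite families of simple groups, the proof in \cite{MF} mostly bounds $k+1$ by means of subdegrees and compares the bound with $v$. Here the starting point is that $v$ is a square, which forces certain primes into the order of a point stabilizer. For an alternating group, one such prime and Jordan's theorem dispose of all transitive stabilizers together. For an exceptional group, one or two such primes leave only three families and three individual subgroups. No subdegree of these groups is needed, and the case-by-case estimates of Alavi \cite{A}, on which \cite{MF} relies, are avoided. For the smallest Ree group, a block is viewed as a graph with six edges on nine vertices, and this replaces the geometry of the conic in $PG_{2}(8)$. The diagonal case no longer needs the outer automorphism groups of the simple groups, and $G_{2}(2)'$ no longer needs a computer.

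The proof shares with \cite{MF} the following general tools: the O'Nan--Scott theorem, the classification of the finite simple groups, the lists of maximal subgroups of sporadic groups and of large maximal subgroups of exceptional groups, and the determination of the square binomial coefficients. Lemma \ref{PP}(1)--(3) and the treatment of product actions are standard and are also in \cite{MF}. Primitive prime divisors, and non-square cyclotomic factors of particular indices, were used for classical groups in \cite{Mo2}. The pairing of Bertrand's postulate with Jordan's theorem is a classical device. No result about designs is quoted below.

\section{Preliminary Reductions}

From now on $\D$ and $G$ are as in Theorem \ref{main}, and $x$ is a point of $\D$.

\begin{lemma}\label{PP}
The following hold:
\begin{enumerate}
\item Each point lies in $r=\lambda(k+1)$ blocks, and there are $b=\lambda k(k+1)$ blocks.
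\item If $\Delta\subseteq\mathcal{P}-\{x\}$ is $G_{x}$-invariant, then $|\Delta|=(k+1)|B\cap\Delta|$ for every block $B$ containing $x$.
\item $G$ is point-primitive, $k+1$ divides $|G_{x}|$, and $|G|<|G_{x}|^{3}$.
\item An element of $G$ of prime order $\ell\nmid k(k+1)$ fixes a block.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $r(k-1)=\lambda(v-1)$ and $bk=vr$. As $G_{x}$ is transitive on the blocks through $x$, they all meet $\Delta$ in the same number of points. So $\lambda|\Delta|=r|B\cap\Delta|$, which is (2).

By (2), a block of imprimitivity has size $c\equiv1\pmod{k+1}$, and then also $k^{2}/c\equiv1\pmod{k+1}$. Since $k^{2}<(k+2)^{2}$, either $c=1$ or $c=k^{2}$. Moreover $r$ divides $|G_{x}|$ and $|G|=k^{2}|G_{x}|$, so (3) holds. In (4), $\ell\nmid b$ because $\lambda\mid k$.
\end{proof}

By the O'Nan--Scott theorem \cite{LPS}, a primitive group that is neither affine nor almost simple satisfies one of the following, with $m\geq2$.
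\begin{itemize}
\item It is of \emph{simple diagonal type}. Its socle is then $T_{1}\times\dots\times T_{m}$, where each $T_{i}$ is a semiregular copy of a non-abelian simple group $T$, and its degree is $|T|^{m-1}$.
\item It is contained in $\Sym_{w}\wr\Sym_{m}$ in its \emph{product action} of degree $w^{m}$, where $w\geq5$. This includes the twisted wreath products.
\end{itemize}

\begin{lemma}\label{diag}
The simple diagonal type does not occur.
\end{lemma}

\begin{proof}
Suppose that it does. By Burnside's $p^{a}q^{b}$ theorem, $|T|$ has at least three prime divisors. So for some prime $p$ the Sylow $p$-subgroups of $T$ have order $s>1$ with $s^{3}<|T|$. Let $n_{p}$ be their number.

Consider the $mn_{p}(s-1)$ pairs $(S,g)$, where $S$ is a Sylow $p$-subgroup of some $T_{i}$ and $1\neq g\in S$. The group $G_{x}$ permutes them by conjugation, and $(S,g)\mapsto x^{g}$ is a $G_{x}$-equivariant map into $\mathcal{P}-\{x\}$. By Lemma \ref{PP}(2), every orbit on pairs therefore has length divisible by $k+1$. As $n_{p}$ divides $|T|^{m-1}=k^{2}$, it follows that $k+1\mid m(s-1)$. But
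\[
k>s^{3/2}\cdot s^{3(m-2)/2}\geq2(s-1)\cdot2^{m-2}\geq m(s-1).\qedhere
\]
\end{proof}

\begin{theorem}\label{AffAS}
The group $G$ is affine or almost simple.
\end{theorem}

\begin{proof}
Otherwise $G$ preserves a product structure, and $k^{2}=w^{m}$. Applying Lemma \ref{PP}(2) to the points that differ from $x$ in exactly one coordinate gives $k+1\mid m(w-1)$. If $m=2$, then $k=w$ and so $w+1\mid4$, contrary to $w\geq5$. If $m\geq3$, then $w^{m-2}<m^{2}$ forces $m=3$ and $5\leq w\leq8$, and $w^{3}$ is not a square.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $G$ is almost simple with socle $X$. The sporadic, alternating and exceptional socles are considered in turn, followed by $G_{2}(2)'$ and ${}^{2}G_{2}(3)'$. A \emph{Hall divisor} of an integer $n$ is a divisor $a$ with $\gcd(a,n/a)=1$. Since $v=[X:X_{x}]$ is a square, so is every Hall divisor of $v$. In particular,
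\begin{equation}\label{odd}
\text{every prime that divides $|X|$ to an odd power divides $|X_{x}|$.}
\end{equation}

\begin{lemma}\label{spor}
$X$ is neither a sporadic group nor the Tits group ${}^{2}F_{4}(2)'$.
\end{lemma}

\begin{proof}
The maximal subgroups of these groups and of their automorphism groups are listed in \cite{At,Wi,DLP}. Only $M_{11}$, $M_{12}$, $M_{24}$, $J_{2}$, $HS$, $McL$, $Co_{2}$, $Co_{3}$ and ${}^{2}F_{4}(2)'$ have a proper subgroup satisfying \eqref{odd}. For these nine socles, the primitive actions of square degree $k^{2}$ are as follows.
\[
\begin{array}{c|ccccc}
X&M_{12}&J_{2}&HS&McL&{}^{2}F_{4}(2)'\\ \hline
k&12&10&10&45&40,\ 48,\ 480
\end{array}
\]
Only for $HS$ does $k+1$ divide $|\Aut(X)|$. In that case an element of order $7$ fixes a block by Lemma \ref{PP}(4), and hence at least three of its ten points. However, the permutation character of degree $100$ takes the value $2$ on such an element \cite{At}.
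\end{proof}

The next lemma serves both for $\Alt_{9}$ and for the Ree group. A \emph{claw} is a graph $K_{1,3}$, and a \emph{pair} of graphs means a vertex-disjoint union.

\begin{lemma}\label{shape}
Suppose that $G\leq\Sym_{9}$ and that $\mathcal{P}$ is the set of $36$ edges of the complete graph on nine vertices. Then each block is a pair of triangles, a hexagon or a pair of claws.
\end{lemma}

\begin{proof}
An edge meets $14$ others, so by Lemma \ref{PP}(2) each of the six edges of a block $B$ meets exactly two other edges of $B$. The valencies in $B$ of its ends are thus $2,2$ or $1,3$. As $G_{B}$ is transitive on $B$, the same alternative holds for all six edges.
\end{proof}

\begin{lemma}\label{alt}
$X$ is not an alternating group.
\end{lemma}

\begin{proof}
Let $X=\Alt_{n}$. For $n\leq7$ the only square degree of a primitive action is $36$, with $n=6$ \cite{At}, and then $k+1=7$ does not divide $|G|$. So $n\geq8$ and $G\leq\Sym_{n}$.

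By Bertrand's postulate there is a prime $\ell$ with $n/2<\ell\leq n-3$, and by \eqref{odd} the group $G_{x}$ contains an $\ell$-cycle. If $G_{x}$ were transitive on the $n$ letters, it would be primitive, as $\ell>n/2$. But a primitive group containing a cycle of prime length at most $n-3$ contains $\Alt_{n}$ (Jordan; see \cite[Theorem 3.3E]{DM}). Hence the maximal subgroup $G_{x}$ is intransitive, and $\mathcal{P}$ is the set of $t$-subsets of the letters for some $t\leq n/2$. Thus $k^{2}=\binom{n}{t}$. By Lemma \ref{PP}(2), each member of a block shares $t-1$ letters with exactly $c=t(n-t)/(k+1)$ other members.

If $t=1$, then $G$ is $k$-transitive, so $\lambda=\binom{k^{2}-2}{k-2}>k$, which is false.

If $t=2$, then $k+1=2(n-2)/c$ and $k^{2}-1=(n-2)(n+1)/2$, so $k-1=c(n+1)/4$. Eliminating $k$ gives $n(8-c^{2})=(c+4)^{2}$, whence $c=2$, $n=9$ and $k=6$. Now a $5$-cycle fixes a block by Lemma \ref{PP}(4), although it preserves none of the graphs in Lemma \ref{shape}.

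For $3\leq t\leq n/2$, the only square $\binom{n}{t}$ is $\binom{50}{3}=140^{2}$ (Erd\H{o}s for $t\geq4$; see \cite{Gy} for the full statement). Here $c=1$. A product of four disjoint $11$-cycles fixes a block $B$ by Lemma \ref{PP}(4). As $140\equiv8\pmod{11}$, it fixes at least eight triples of $B$, and these lie in its set of six fixed letters. Since $c=1$, each of them contains two pairs that lie in no other triple of $B$. This gives $16\leq\binom{6}{2}$, a contradiction.
\end{proof}

Let $\Phi_{e}$ denote the $e$-th cyclotomic polynomial. The following facts are well known; the one about $\Phi_{7}$ is a case of a theorem of Ljunggren, and its proof here uses Runge's method.

\begin{lemma}\label{nonsq}
If $z$ is an integer with $|z|\geq2$, then $\Phi_{e}(z)$ is not a square for $e\in\{3,4,6,7,8,9,12,14,24\}$, and neither is $\Phi_{8}(z)/2$.
\end{lemma}

\begin{proof}
For $e\neq7,14$, the number $\Phi_{e}(z)$ has the form $u^{2}+1$ or $u^{2}+u+1$ with $|u|\geq2$, so it lies strictly between consecutive squares. Next, $\Phi_{14}(z)=\Phi_{7}(-z)$ and
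\[
256\,\Phi_{7}(z)=u^{2}+(140z^{2}+196z+231),\quad\text{where }u=|16z^{3}+8z^{2}+6z+5|.
\]
For $|z|\geq6$ this lies strictly between $u^{2}$ and $(u+1)^{2}$. The remaining values of $\Phi_{7}(z)$ are the non-squares $43$, $127$, $547$, $1093$, $3277$, $5461$, $13021$ and $19531$. Finally, $z^{4}+1=2y^{2}$ would give $y^{4}-z^{4}=((z^{4}-1)/2)^{2}$, whereas by Fermat a difference of non-zero fourth powers is never a non-zero square.
\end{proof}

Let $X$ be one of the simple groups over $\mathbb{F}_{q}$ in Table \ref{tab}. By Lemma \ref{PP}(3), $G_{x}$ is a core-free maximal subgroup with $|G_{x}|^{3}\geq|G|$. The classification of such subgroups (\cite[Theorem 1.6]{ABD} and \cite[Theorems 5 and 7]{AB}) states that $X_{x}$ is parabolic or has one of the types in the second column. The table merges the lists of these two papers and omits side conditions that are not needed. The type determines which primes $\ell\geq5$ divide $|X_{x}|$.

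\begin{table}[ht]
\caption{Large non-parabolic subgroups. Here $j\in\{2,3\}$, $\eps=\pm1$, and the field is $\mathbb{F}_{q}$ when it is not shown.}\label{tab}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l>{\raggedright\arraybackslash}p{9cm}l}
\hline
$X$&Type of $X_{x}$&$e$\\ \hline
${}^{2}B_{2}(q)$, $q\geq8$&$(q\pm\sqrt{2q}+1){:}4$, ${}^{2}B_{2}(q^{1/3})$&$1,4$\\
${}^{2}G_{2}(q)$, $q\geq27$&$A_{1}$, ${}^{2}G_{2}(q^{1/3})$&$6$\\
$G_{2}(q)$, $q\geq3$&$A_{2}^{\eps}$, $A_{1}A_{1}$, ${}^{2}G_{2}$, $G_{2}(q^{1/j})$; \mbox{$2^{3}.A_{2}(2)$ $(q=3,5)$}; \mbox{$A_{1}(13)$ $(q=3,4)$}; \mbox{$J_{2}$ $(q=4)$}; \mbox{$G_{2}(2)$ $(q=5,7)$}; \mbox{$J_{1}$ $(q=11)$}&$3^{*},6^{*}$\\
${}^{3}D_{4}(q)$&$A_{1}(q^{3})A_{1}$, $(q^{2}+\eps q+1)A_{2}^{\eps}$, $G_{2}$, ${}^{3}D_{4}(q^{1/2})$; \mbox{$7^{2}{:}SL_{2}(3)$ $(q=2)$}&$12$\\
${}^{2}F_{4}(q)$, $q\geq8$&${}^{2}B_{2}\wr2$, $B_{2}$, $A_{2}^{-}$, ${}^{2}F_{4}(q^{1/3})$&$12$\\
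$F_{4}(q)$&$B_{4}$, $C_{4}$, $D_{4}$, ${}^{3}D_{4}$, ${}^{2}F_{4}$, $A_{1}C_{3}$, $A_{1}G_{2}$, $C_{2}C_{2}$, $C_{2}(q^{2})$, $F_{4}(q^{1/j})$; \mbox{${}^{3}D_{4}(2)$ $(q=3)$}; \mbox{$\Alt_{9}$, $\Alt_{10}$, $J_{2}$, $A_{3}(3)$ $(q=2)$}&$12,8$\\
$E_{6}^{\eps}(q)$&$A_{1}A_{5}^{\eps}$, $(q-\eps)D_{5}^{\eps}$, $(q-\eps)^{2}D_{4}$, $(q^{2}+\eps q+1).{}^{3}D_{4}$, $C_{4}$, $F_{4}$, $E_{6}^{\pm}(q^{1/j})$; \mbox{$\Alt_{12}$, $J_{3}$, $B_{3}(3)$, $Fi_{22}$ $(q=2)$}&$12,8$\\
$E_{7}(q)$&$(q-\eps)E_{6}^{\eps}$, $A_{1}D_{6}$, $A_{7}^{\eps}$, $A_{1}F_{4}$, $E_{7}(q^{1/j})$; \mbox{$Fi_{22}$ $(q=2)$}&$12,7^{*},14^{*}$\\
$E_{8}(q)$&$A_{1}E_{7}$, $D_{8}$, $A_{2}^{\eps}E_{6}^{\eps}$, $E_{8}(q^{1/j})$&$24$\\ \hline
\end{tabular}
\end{table}

An \emph{$e$-prime} is a prime modulo which $q$ has order $e$, and a group \emph{involves} $e$ if its order is divisible by an $e$-prime. A starred value of $e$ in Table \ref{tab} is to be used only when $\gcd(e,\Phi_{e}(q))=1$. So the values $3$ and $6$ are lost only for $q\equiv1$ and $q\equiv-1\pmod3$ respectively, and likewise $7$ and $14$ only for $q\equiv1$ and $q\equiv-1\pmod7$. At least one value of each starred pair is always available.

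\begin{lemma}\label{primes}
$X_{x}$ involves each value $e$ given for $X$ in Table \ref{tab}.
\end{lemma}

\begin{proof}
Put $a=\Phi_{e}(q)$, except that $a=\Phi_{8}(q)/2$ if $e=8$ and $q$ is odd. All prime divisors of $a$ are $e$-primes and are at least $5$. An $e$-prime $\ell$ divides $\Phi_{d}(q)$ only if $d=e\ell^{i}$ for some $i\geq0$. In the order formula for $X$ \cite[Table 5.1.B]{KL}, the factor $\Phi_{e}$ occurs once and no $\Phi_{e\ell^{i}}$ with $i\geq1$ occurs. Hence $a$ is a Hall divisor of $|X|$. It is not a square, by Lemma \ref{nonsq} or, when $e=1$, because $q-1\equiv3\pmod4$. Now apply \eqref{odd}.
\end{proof}

\begin{lemma}\label{exc}
$X$ is none of the groups in Table \ref{tab}.
\end{lemma}

\begin{proof}
We compare Lemma \ref{primes} with the orders of the parabolic subgroups and of the subgroups in the table. If $q=s^{j}$ with $j\in\{2,3\}$ and $j\mid e$, then $s$ has order $je$ modulo any $e$-prime. This excludes all the subfield subgroups except ${}^{2}B_{2}(q^{1/3})$. For the other candidates, the order formulae give the following.
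\begin{itemize}
\item None in ${}^{2}B_{2}(q)$ involves both $1$ and $4$, none in ${}^{2}G_{2}(q)$ involves $6$, none in ${}^{3}D_{4}(q)$ or ${}^{2}F_{4}(q)$ involves $12$, and none in $E_{8}(q)$ involves $24$.
\item In $F_{4}(q)$ and $E_{6}^{\eps}(q)$, those involving $12$ have type ${}^{3}D_{4}$ (possibly with a torus), ${}^{2}F_{4}$ or $F_{4}$, or are $A_{3}(3)$, $B_{3}(3)$ or $Fi_{22}$ with $q=2$. Only $F_{4}$ also involves $8$.
\item In $E_{7}(q)$, those involving $12$ are the parabolic subgroup of type $E_{6}$ and the subgroups of type $(q-\eps)E_{6}^{\eps}$, $A_{1}F_{4}$ and $Fi_{22}$. None involves $7$ or $14$.
\item In $G_{2}(q)$, the parabolic subgroups and $A_{1}A_{1}$ involve neither $3$ nor $6$, and ${}^{2}G_{2}$, for which $3\mid q$, does not involve $3$. For $q=3,4,5,7$, the order of $X_{x}$ must be divisible by $13,13,31,43$ respectively, which excludes $2^{3}.A_{2}(2)$, $J_{2}$ and $G_{2}(2)$.
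\end{itemize}
Three families and three individual subgroups remain.

\smallskip
(i) $X={}^{2}B_{2}(s^{3})$ and $X_{x}={}^{2}B_{2}(s)$. Then $v=s^{4}\Phi_{3}(s)\Phi_{12}(s)$ has the non-square Hall divisor $\Phi_{12}(s)$.

(ii) $X=E_{6}^{\eps}(q)$ and $X_{x}=F_{4}(q)$. With $z=\eps q$, we have
\[
v=q^{12}(z^{5}-1)(z^{9}-1)/\gcd(3,z-1).
\]
If $3\nmid z-1$, then $\Phi_{9}(z)$ is a non-square Hall divisor of $v$. If the $3$-part of $z-1$ is $3^{i}>1$, then that of $v$ is $3^{2i+1}$.

(iii) $X=G_{2}(q)$ and $X_{x}=SL_{3}^{\eps}(q).2$. Then $v=q^{3}(q^{3}+\eps)/2$. If $q$ is even, then $q^{3}+\eps$ is a square. This is impossible, since $q^{3}-1\equiv3\pmod4$ and $9$ is the only square of the form $2^{i}+1$. If $q$ is odd, then $q^{3}$ is a square, so $q=s^{2}$. Then $\Phi_{12}(s)$ if $\eps=1$, or one of $\Phi_{3}(s)$ and $\Phi_{6}(s)$ if $\eps=-1$, is a non-square Hall divisor of $v$.

(iv) $(X,X_{x})=(G_{2}(3),PSL_{2}(13))$, $(G_{2}(11),J_{1})$ or $(G_{2}(4),PSL_{2}(13))$. In the first two cases $v$ has the Hall divisor $3^{5}$ or $11^{5}$. In the third $v=480^{2}$, and $k+1=13\cdot37$ does not divide $|G|$.
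\end{proof}

\begin{lemma}\label{U33}
$X$ is not $G_{2}(2)'\cong PSU_{3}(3)$.
\end{lemma}

\begin{proof}
Suppose that it is. By \cite{At}, $v=36$, $X_{x}\cong PSL_{3}(2)$, and elements of $X$ of order $4$ fix at most four points. The subdegrees of $X$ are $1,7,7,21$. The two suborbits of length $7$ are paired, because the permutation character has two non-real constituents. They are interchanged by $\Aut(X)_{x}\cong PGL_{2}(7)$, so $X_{x}$ acts on them as on the points and the lines of $PG_{2}(2)$. Together they define a $G$-invariant graph of valency $14$, no edge of which is reversed by an element of $X$.

By Lemma \ref{PP}(2), a block $B$ induces a subgraph of valency $2$, that is, a hexagon or two triangles. As $[X:X_{B}]$ divides $b$, which divides $252$, a Sylow $2$-subgroup of $X_{B}$ has order at least $8$. It therefore has a subgroup $V$ of order $4$ fixing one of the six edges. Since $V$ reverses no edge, it fixes $B$ pointwise. Hence $V$ is a four-group.

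The four-groups of $X$ correspond to the $63$ orthogonal frames of the unitary space and are all conjugate, and $14$ of them lie in $X_{x}$. So $V$ fixes $36\cdot14/63=8$ points. They induce a subgraph of valency $4$, because a four-group of $PSL_{3}(2)$ fixes a total of four points and lines of $PG_{2}(2)$. Each point of $B$ is then adjacent to both fixed points outside $B$. These two points thus have at least six fixed neighbours, a contradiction.
\end{proof}

It remains to consider $\Gamma={}^{2}G_{2}(3)\cong P\Gamma L_{2}(8)$, of order $1512$, and its socle $\Gamma'=PGL_{2}(8)$, which is sharply $3$-transitive on $\Omega=\mathbb{F}_{8}\cup\{\infty\}$. Let $\mathcal{S}$ be the set of $36$ edges of the complete graph on $\Omega$. The stabilizer in $\Gamma$ of $\{0,\infty\}$ acts on the other seven vertices as $AGL_{1}(7)$, so $\Gamma$ has subdegrees $1,14,21$ on $\mathcal{S}$.

Let $\gamma:z\mapsto z^{2}$ and $\rho:z\mapsto z^{2}+1$. Then
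\[
M=\Gamma_{\{0,1,\infty\}}=PGL_{2}(2)\times\langle\gamma\rangle\cong\Sym_{3}\times Z_{3},\qquad
K=\Gamma_{\infty,\{0,1\}}=\langle\rho\rangle\cong Z_{6}.
\]
Choose $\alpha\in\mathbb{F}_{8}$ with $\alpha^{3}=\alpha+1$. The non-trivial orbits of $\gamma$ are $U=\{\alpha,\alpha^{2},\alpha^{4}\}$ and $U'=U+1$. The group $M$ acts faithfully on $U\cup U'$ and preserves the partition $\{U,U'\}$. Its subgroup $PGL_{2}(2)$, which contains all its involutions, is regular on $U\cup U'$. Put
\[
B_{1}=\{\alpha,\alpha^{2}\}^{K},\quad B_{2}=\{\alpha,\alpha^{2}+1\}^{K},\quad B_{3}=\{0,\alpha\}^{K},\quad B_{4}=\{0,\alpha+1\}^{K}.
\]
Thus $B_{1}$ is the pair of triangles on $U$ and $U'$, and $B_{2}$ is the hexagon traced by $\rho$. The pair of claws $B_{3}$ joins $0$ to $U$ and $1$ to $U'$, while $B_{4}$ joins $0$ to $U'$ and $1$ to $U$. If $\Omega$ is identified with a conic of $PG_{2}(8)$, and edges with secants, these are the base blocks of \cite{MF}.

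\begin{lemma}\label{orbits}
Let $B\subset\mathcal{S}$ be a pair of triangles, a hexagon or a pair of claws, and suppose that $\Gamma_{B}$ is transitive on $B$. Then $B\in B_{i}^{\Gamma}$ for exactly one $i$. Moreover, $\Gamma_{B_{1}}=M$ and $\Gamma_{B_{i}}=K$ for $i\geq2$.
\end{lemma}

\begin{proof}
In the first two cases, $3$-transitivity allows us to assume that the vertices missed by $B$ are $0,1,\infty$, so that $\Gamma_{B}\leq M$. By transitivity on $B$, either no edge of $B$ joins $U$ to $U'$, or all do. In the former case $B=B_{1}$ and $\Gamma_{B}=M$. In the latter, $B$ is a hexagon and $|\Gamma_{B}|$ divides $\gcd(12,18)$, so $\Gamma_{B}$ is regular on $B$. An involution of $\Gamma_{B}$ then fixes neither a vertex nor an edge of the hexagon, so it is the half-turn. Hence $\Gamma_{B}$ is the cyclic group of rotations. After conjugation in $M$ we have $\Gamma_{B}=K$, and then $B=B_{2}$.

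If $B$ is a pair of claws, we may assume that their centres are $0,1$ and that $B$ misses $\infty$. Then $\Gamma_{B}\leq K$, and transitivity gives $\Gamma_{B}=K$. The neighbours of $0$ form a $\gamma$-orbit, so $B$ is $B_{3}$ or $B_{4}$. An element of $\Gamma$ taking $B_{3}$ to $B_{4}$ would lie in $K$, which fixes $B_{3}$. So their orbits are distinct.
\end{proof}

\begin{example}\label{Ex}
Let $\D_{i}=(\mathcal{S},B_{i}^{\Gamma})$ for $1\leq i\leq4$. The following hold:
\begin{enumerate}
\item $\D_{1}$ is a $2$-$(36,6,2)$ design on which $\Gamma$ and $\Gamma'$ are flag-transitive.
\item $\D_{2}$, $\D_{3}$ and $\D_{4}$ are $2$-$(36,6,6)$ designs on whose flags $\Gamma$ is regular.
\item The four designs are pairwise non-isomorphic, and $\Aut(\D_{i})=\Gamma$ for each $i$.
\end{enumerate}
\end{example}

\begin{proof}
By construction $\Gamma$ is flag-transitive, and each $x\in\mathcal{S}$ lies in $r=252/|\Gamma_{B_{i}}|$ blocks. Each of these contains $2$ of the $14$ edges meeting $x$ and $3$ of the $21$ edges disjoint from $x$. As these two sets are $\Gamma_{x}$-orbits, any two points lie in $r/7=36/|\Gamma_{B_{i}}|$ blocks. Also $\Gamma=M\Gamma'$, and $M\cap\Gamma'=PGL_{2}(2)$ is transitive on $B_{1}$. Together with Lemma \ref{orbits}, this proves (1) and (2).

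Let $A=\Aut(\D_{i})$. The $2$-transitive groups of degree $36$ are $Sp_{6}(2)$, $\Alt_{36}$ and $\Sym_{36}$ \cite[Section 7.7]{DM}. If $A$ were one of them, $A_{x}$ would have a normal subgroup $\Alt_{8}$ or $\Alt_{35}$ transitive on $\mathcal{S}-\{x\}$. Neither group has a proper subgroup of index dividing $42$, so it would fix every block through $x$, which is absurd.

Hence $A$ has subdegrees $1,14,21$ and preserves the line graph of $K_{9}$, so $A\leq\Sym_{9}$. Now $\Alt_{9}\nleq A$ by Lemma \ref{alt}, and $\Gamma$ is maximal in $\Alt_{9}$ and self-normalizing in $\Sym_{9}$ \cite{At}. Therefore $A=\Gamma$. An isomorphism $\D_{i}\to\D_{j}$ thus normalizes $\Gamma$, so it too preserves the line graph and lies in $N_{\Sym_{9}}(\Gamma)=\Gamma$. Then $i=j$ by Lemma \ref{orbits}.
\end{proof}

\begin{theorem}\label{Ree}
If $X\cong{}^{2}G_{2}(3)'$, then (3) or (4) of Theorem \ref{main} holds.
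\end{theorem}

\begin{proof}
Here $G$ is $\Gamma'$ or $\Gamma$, and it has one faithful primitive action of each of the degrees $9$, $28$ and $36$, and no others \cite{At}. If $v=9$, then $3$-transitivity gives $\lambda=7$, which does not divide $k=3$. So we may take $\mathcal{P}=\mathcal{S}$. By Lemmas \ref{shape} and \ref{orbits}, some block lies in some $B_{i}^{\Gamma}$. This set is a single $G$-orbit, because $\Gamma=K\Gamma'$. Hence $\D=\D_{i}$, and Example \ref{Ex} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ is point-primitive by Lemma \ref{PP}, and it is affine or almost simple by Theorem \ref{AffAS}. In the second case, the classification of the finite simple groups and Lemmas \ref{spor}, \ref{alt}, \ref{exc} and \ref{U33} show that the socle is classical and is neither alternating nor $G_{2}(2)'$. If it is not ${}^{2}G_{2}(3)'$, then (2) holds. If it is, then (3) or (4) holds by Theorem \ref{Ree}.
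\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. H. Alavi, Flag-transitive block designs and finite exceptional simple groups of Lie type, \emph{Graphs Combin.} \textbf{36} (2020); arXiv:1908.05831.

\bibitem{ABD} S. H. Alavi, M. Bayat, A. Daneshkhah, Finite exceptional groups of Lie type and symmetric designs, \emph{Discrete Math.} \textbf{345} (2022); arXiv:1702.01257.

\bibitem{AB} S. H. Alavi, T. C. Burness, Large subgroups of simple groups, \emph{J. Algebra} \textbf{421} (2015), 187--233.

\bibitem{CG} X. Chen, H. Guan, Block-transitive $t$-$(k^{2},k,\lambda)$ designs and simple exceptional groups of Lie type, arXiv:2508.18660.

\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DLP} H. Dietrich, M. Lee, T. Popiel, The maximal subgroups of the Monster, \emph{Adv. Math.} \textbf{469} (2025).

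\bibitem{DM} J. D. Dixon, B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{GZ} H. Guan, S. Zhou, Reduction for block-transitive $t$-$(k^{2},k,\lambda)$ designs, \emph{Des. Codes Cryptogr.} \textbf{92} (2024).

\bibitem{Gy} K. Gy\H{o}ry, On the diophantine equation $\binom{n}{k}=x^{l}$, \emph{Acta Arith.} \textbf{80} (1997), 289--295.

\bibitem{KL} P. Kleidman, M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LGL} H. Liang, M. Galici, Z. Liu, F. Martinovi\'{c}, A. Montinaro, E. Romano, $2$-designs admitting a flag-transitive automorphism group with socle $PSL(2,q)$, arXiv:2607.05067.

\bibitem{LPS} M. W. Liebeck, C. E. Praeger, J. Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \emph{J. Austral. Math. Soc. Ser. A} \textbf{44} (1988), 389--396.

\bibitem{Mo1} A. Montinaro, Classification of the non-trivial $2$-$(k^{2},k,\lambda)$ designs, with $\lambda\mid k$, admitting a flag-transitive automorphism group of affine type, arXiv:2206.06953.

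\bibitem{Mo2} A. Montinaro, Classification of the non-trivial $2$-$(k^{2},k,\lambda)$ designs, with $\lambda\mid k$, admitting a flag-transitive almost simple automorphism group, arXiv:2203.09267.

\bibitem{MF} A. Montinaro, E. Francot, On flag-transitive $2$-$(k^{2},k,\lambda)$ designs with $\lambda\mid k$, arXiv:2203.09254.

\bibitem{Wa} A. Wagner, On finite affine line transitive planes, \emph{Math. Z.} \textbf{87} (1965), 1--11.

\bibitem{Wi} R. A. Wilson, Maximal subgroups of sporadic groups, in \emph{Finite Simple Groups: Thirty Years of the Atlas and Beyond}, Contemp. Math. \textbf{694}, Amer. Math. Soc., 2017, 57--72.

\end{thebibliography}

\end{document}
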